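\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cL}{\mathcal L}
\newcommand{\be}{\mathbf e}

\title{\bf Classification of the Toda type lattices in 3D: the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integrable lattices $u_{n,xy}=f(u_{n+1},u_n,u_{n-1},u_{n,x},u_{n,y})$ are dual to coupled systems of the Davey--Stewartson type. A standard test for such a lattice asks that its finite--field reductions be Darboux integrable. The resulting classification problem has been solved only for special classes of functions $f$. We solve it for an arbitrary nonlinear $f$ and arbitrary boundary equations. Every lattice passing the test is quasilinear and is point equivalent to one of six known lattices. Hence its higher symmetries and coupled systems are those of one of these six.
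\end{abstract}

\section{Introduction}

Equations of the Davey--Stewartson type describe wave packets and spin waves in two space dimensions. Shabat and Yamilov \cite{SY97} showed that they arise as higher symmetries of two--dimensional lattices, the shift along the lattice serving as a B\"acklund transformation. A list of integrable lattices therefore yields a list of integrable coupled systems. This leads to the problem of finding all integrable equations
\begin{equation}\label{lattice}
u_{n,xy}=f(u_{n+1},u_n,u_{n-1},u_{n,x},u_{n,y}).
\end{equation}

The symmetries of \eqref{lattice} are nonlocal and are hard to use as a test. Habibullin and his coauthors \cite{H13,PH18,HKu20} proposed to require instead that the systems
\begin{equation}\label{reduc}
\begin{aligned}
&u_{1,xy}=f_1(u_1,u_2,u_{1,x},u_{1,y}),\\
&u_{j,xy}=f(u_{j+1},u_j,u_{j-1},u_{j,x},u_{j,y}),\quad 1<j<m,\\
&u_{m,xy}=f_2(u_m,u_{m-1},u_{m,x},u_{m,y})
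\end{aligned}
\end{equation}
be Darboux integrable for all $m$, with suitable $f_1$ and $f_2$. The quasilinear case
\begin{equation}\label{quasi}
f=A_1u_{n,x}u_{n,y}+A_2u_{n,x}+A_3u_{n,y}+A_4,\qquad A_i=A_i(u_{n+1},u_n,u_{n-1}),
\end{equation}
was treated in \cite{PH18,K19,HKu20}. With $\Delta u_n=u_{n+1}-2u_n+u_{n-1}$, the resulting list is
\begin{itemize}
\item[$(E1)$] $u_{n,xy}=e^{\Delta u_n}$,
\item[$(E2)$] $u_{n,xy}=\Delta e^{u_n}$,
\item[$(E3)$] $u_{n,xy}=e^{u_{n+1}-u_n}-e^{u_n-u_{n-1}}$,
\item[$(E4)$] $u_{n,xy}=u_{n,x}\,\Delta u_n$,
\item[$(E5)$] $u_{n,xy}=(e^{u_{n+1}-u_n}-e^{u_n-u_{n-1}})u_{n,x}$,
\item[$(E6)$] $u_{n,xy}=\alpha_nu_{n,x}u_{n,y}$, \quad $\alpha_n=\frac1{u_n-u_{n-1}}-\frac1{u_{n+1}-u_n}$,
\item[$(E7)$] $u_{n,xy}=\alpha_n(u_{n,x}-u_n^2-1)(u_{n,y}-u_n^2-1)+2u_n(u_{n,x}+u_{n,y}-u_n^2-1)$.
\end{itemize}
The sign of the last term in $E7$ is taken from \cite{FHKN}; the opposite sign is printed in \cite{HK24}. Darboux integrable reductions of these lattices are given in \cite{HKu20,HS24,GH25}.

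Habibullin and Khakimova \cite{HK24} constructed a hierarchy of symmetries and a coupled system for $E7$, and pointed out that the general classification problem is open. Garifullin and Habibullin \cite{GH25} later reduced $E7$ to $E6$ by a point transformation. They too list the general problem as unresolved, because the conditions coming from the characteristic algebra become too complicated. Two further partial results are known. Lattices of the form $u_{n,xy}=f(u_n,u_{n,x},u_{n,y},(u_{n+1}-u_n)(u_n-u_{n-1}),\Delta u_n)$ were classified in \cite{FHKN} under the extra requirement that the dispersionless limit be integrable. Necessary conditions for $f=f(u_{n+1},u_n,u_{n-1})$ were derived in \cite{HKS}.

The purpose of this article is to solve the problem for nonlinear lattices with no assumption on the form of $f$, $f_1$, $f_2$. The earlier classifications are not used. We restrict the characteristic algebra to the orbits of a few of its vector fields. This produces finite--dimensional spaces of functions of one or two variables that are invariant under first order operators, and such spaces are very rigid.

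\section{Characteristic algebra of a finite--field reduction}

We assume that $f$ is meromorphic in a domain $U^3\times U_1\times U_2\subset\mathbb C^5$, that $f_1,f_2$ are meromorphic in $U^2\times U_1\times U_2$, and that
\begin{equation}\label{nondeg}
\partial f/\partial u_{n+1}\not\equiv0,\qquad \partial f/\partial u_{n-1}\not\equiv0.
\end{equation}
All arguments are local: meromorphic identities are checked near generic points, and the domains are shrunk when needed. The lattice is called \emph{nonlinear} if no substitution $u_n\to\phi(u_n)$ makes $f$ an affine function of its arguments.

Put $p_j=u_{j,x}$, $q_j=u_{j,y}$ and $u_j^{(k)}=D_x^ku_j$. On functions of the variables $u_j^{(k)}$ the operator $D_y$ acts as the vector field
\[
V(q)=\sum_{j=1}^m\sum_{k\ge0}D_x^k(q_j)\frac{\partial}{\partial u_j^{(k)}},
\]
where $D_xq_j$ is taken from \eqref{reduc} and the $q_j$ are parameters. The characteristic algebra $\cL$ is spanned, over functions of the $u_j^{(k)}$, by the fields $V(q)$ and their multiple commutators. Exchanging $x$ and $y$ gives $\bar\cL$. A bar will always refer to this exchange. System \eqref{reduc} is Darboux integrable, that is, it has complete sets of integrals in both directions, if and only if $\cL$ and $\bar\cL$ have finite dimension over functions (see \cite{ZMHS} and \cite[Theorem 2]{FHKN}).

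\medskip
\noindent{\bf Theorem.} {\it Let \eqref{lattice} be a nonlinear lattice satisfying \eqref{nondeg}. Suppose that for arbitrarily large $m$ there are functions $f_1,f_2$, possibly depending on $m$, for which \eqref{reduc} is Darboux integrable. Then a substitution $u_n\to\phi(u_n)$, a scaling of $x$ and possibly the exchange $x\leftrightarrow y$ bring the lattice to one of the forms
\begin{align}
u_{n,xy}&=e^{\Delta u_n}+C,\label{L1}\\
u_{n,xy}&=\Delta e^{u_n},\label{L2}\\
u_{n,xy}&=e^{u_{n+1}-u_n}-e^{u_n-u_{n-1}}+C,\label{L3}\\
u_{n,xy}&=(\Delta u_n+C)(u_{n,x}-C'),\label{L4}\\
u_{n,xy}&=(e^{u_{n+1}-u_n}-e^{u_n-u_{n-1}})(u_{n,x}-C'),\label{L5}\\
u_{n,xy}&=\alpha\,(u_{n,x}-\xi)(u_{n,y}-\eta)+\eta'u_{n,x}+\xi'u_{n,y}-\xi'\eta.\label{L6}
\end{align}
Here $C,C'$ are constants, $\xi=\xi(u_n)$ and $\eta=\eta(u_n)$ are polynomials of degree at most two with $\xi'\eta=\xi\eta'$,
\[
\alpha=\frac1{u_n-z(u_{n+1})}+\frac1{u_n-z^{-1}(u_{n-1})},
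\]
and $z$ is a M\"obius map preserving the vector fields $\xi\partial_u$ and $\eta\partial_u$.

In particular, the lattice has the form \eqref{quasi}, and a point transformation depending on $n,x,y$ reduces it to one of $E1$--$E6$.}

\medskip
The last assertion is checked in \S3 and the rest is proved in \S4. Since $E1$--$E6$ are known to pass the test, they form the complete list of nonlinear integrable lattices \eqref{lattice}, \eqref{nondeg} up to point transformations. We make no claim about linear lattices.

\section{Examples of point transformations}

\subsection{Reducing the normal forms}

The constant in \eqref{L1} and \eqref{L3} is removed by $v_n=u_n-Cxy$. Equation \eqref{L4} becomes $E4$ for $v_n=u_n+Cn^2/2-C'x$, and \eqref{L5} becomes $E5$ for $v_n=u_n-C'x$.

For \eqref{L6} put $u_n=G(v_n)$, where $G=z^{-n}\circ\exp(x\xi\partial_u+y\eta\partial_u)$ is a M\"obius map. Then $z^{\pm1}(u_{n\pm1})=G(v_{n\pm1})$ and
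\begin{equation}\label{mob}
u_{n,x}-\xi=G'v_{n,x},\qquad D_x\log G'=\xi'+\frac{G''}{G'}v_{n,x},\qquad
\frac{G'(v)}{G(v)-G(\tilde v)}=\frac1{v-\tilde v}+\frac{G''(v)}{2G'(v)},
\end{equation}
with similar formulas in $y$. Equation \eqref{L6} reads $D_x\log(u_{n,y}-\eta)=\xi'+\alpha(u_{n,x}-\xi)$, and \eqref{mob} turns it into $E6$. The case $z=\mathrm{id}$, $\xi=\eta=u^2+1$ is the reduction of $E7$ found in \cite{GH25}.

\subsection{Transforming the symmetries}

These transformations are invertible and carry symmetries to symmetries. So the test yields no coupled systems beyond those attached to $E1$--$E6$ in \cite{SY97}. For example, $E6$ has the symmetry
\[
v_{n,t}=v_{n,xx}+2v_{n,x}\tilde H_n,\qquad D_y\tilde H_n=-D_x\frac{v_{n,y}}{v_n-v_{n-1}},
\]
which is related to the Ishimori equation \cite{GH24}. Take $u_n=G(v_n)=\tan(\arctan v_n+x+y+t)$ and $H_n=\tilde H_n-\frac12D_x\log G'(v_n)$. Then \eqref{mob} gives
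\[
u_{n,t}=u_{n,xx}-2u_nu_{n,x}+u_n^2+1+2(u_{n,x}-u_n^2-1)H_n,\qquad
D_yH_n=-D_x\frac{u_{n,y}-u_nu_{n-1}-1}{u_n-u_{n-1}}.
\]
This is exactly the symmetry of $E7$ from which the coupled system of \cite{HK24} is built.

\section{Proof of the Theorem}

Only a bounded number of consecutive sites is used. We fix a large $m$ and work far from both ends. For a chosen site $j$ we write $u,p,q$ for $u_j,p_j,q_j$, and $u_\pm$, $u_{++}$, $p_+$ for $u_{j\pm1}$, $u_{j+2}$, $p_{j+1}$. A superscript $\pm$ on a function denotes the shift $j\to j\pm1$. A field is \emph{local} if it acts only on interior sites. The unit vectors of $\mathbb C^m$ are $\be_j$, and $\mathcal P_k$ is the space of polynomials of degree at most $k$.

\subsection{Auxiliary statements}

A point with coordinates $u_j^{(k)}$ is regarded as the Taylor series of a curve $u(x)$ at $x=0$, and $\int$ means $\int_0^x$. For a field $X$ and a function $I$ put
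\[
X[I]=\sum_{k\ge0}X(D_x^kI)\,x^k/k!.
\]
This is the variation of $I(x)$ when the curve is varied by $X[u]$. For instance, $V[u_j]=q_j(x)$ is the solution of the ODE $q_{j,x}=f$ with initial value $q_j$.

If $\dim\cL=N$, then at a given curve the functions $X[u]$, $X\in\cL$, span a space of dimension at most $N$. In particular, nonzero fields of $\cL$ cannot vanish at $x=0$ to arbitrarily high order. We say that a family of functions $g(x;\tau)$ has \emph{finite rank} if it is a finite sum $\sum a_i(x)b_i(\tau)$.

\begin{lemma}\label{l1}
Let $A_1,\dots,A_l\in\cL$ span an involutive distribution, and let $A_i[I]=0$ for all $i$. Then for any $B\in\cL$ the function $B[I]$ has finite rank on a generic leaf. For $B=V(q)$ the values $q$ may be included among the parameters.
\end{lemma}
\begin{proof}
We have $A_{i_1}\cdots A_{i_k}(B[I])=(\ad A_{i_1}\cdots\ad A_{i_k}B)[I]$, and the $q$--derivatives of $V$ lie in $\cL$. So at one point all derivatives of $B[I]$ in the parameters lie in a space of dimension at most $N$.
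\end{proof}

Below the variables are split into \emph{internal} ones $\tau$, which are the parameters on a leaf, and \emph{external} ones $e_a,e_a',\dots$, which are constant on it. Then $D_x=D_e+\Xi$, where $D_e$ differentiates the external variables and $\Xi$ is a vector field in $\tau$. If $g$ has finite rank on the leaves, the $D_x^kg$ span a finite--dimensional space $M$ of functions of $\tau$. If $\exp\int\mu$ has finite rank, the same holds for the functions $(D_x+\mu)^k1$; in this case we include $\mu$ in $\Xi$. Either way, $M$ depends on finitely many external variables and is invariant under $D_e+\Xi$.

\begin{lemma}\label{l2}
Suppose that $\Xi$ contains no derivatives of the $e_a$ of order above one. Then such a space $M$ depends only on those $e_a$ for which $e_a'$ occurs in $\Xi$.
\end{lemma}
\begin{proof}
Let $e_a^{(k)}$ be the highest derivative of $e_a$ on which $M$ depends, and suppose that $e_a^{(k+1)}$ does not occur in $\Xi$. Take a basis $h_i$ free of the higher derivatives. Differentiating $(D_e+\Xi)h_i\in M$ in $e_a^{(k+1)}$ gives $\partial h_i/\partial e_a^{(k)}\in M$. So $M$ does not depend on $e_a^{(k)}$, a contradiction.
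\end{proof}

The next lemma is classical.

\begin{lemma}\label{l3}
{\rm(a)} Let $M$ be a finite--dimensional space of functions of one variable $\tau$, not all constant. There is a coordinate $t$, determined by $M$, such that $Dt$ is affine in $t$ for every operator $D=\chi\partial_\tau$ or $D=D_e+\chi\partial_\tau$ preserving $M$. If two independent fields $\chi\partial_\tau$ preserve $M$, then $M=\mathcal P_k$ in this coordinate.

{\rm(b)} If $\chi\partial_t+\mu$ preserves $\mathcal P_k$, $k\ge1$, then $\chi=\chi_2t^2+\chi_1t+\chi_0$ and $\mu=-k\chi_2t+\mu_0$.
\end{lemma}
\begin{proof}
(a) Let $W$ be the Wronskian of a basis of $\partial_\tau M$, and let $k=\dim\partial_\tau M$. By invariance, $D\log W+\frac{k(k+1)}2\chi_\tau$ does not depend on $\tau$. Put $t_\tau=W^{2/(k(k+1))}$. Then $(Dt)_\tau/t_\tau$ does not depend on $\tau$. A finite--dimensional space invariant under $\partial_t$ and $t\partial_t$ is some $\mathcal P_k$.

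(b) Applying the operator to $1$ and $t$ shows that $\mu$ and $\chi$ are polynomials. Applying it to $t^k$ and $t^{k-1}$ gives $\deg(k\chi+\mu t)\le1$ and $\deg((k-1)\chi+\mu t)\le2$.
\end{proof}

The last lemma is essentially the theorem of Shabat and Yamilov \cite{SY81}. We prove it in the form needed here, using Chen's independence of iterated integrals.

\begin{lemma}\label{l4}
Let $\lambda_1,\dots,\lambda_l$ be distinct linear forms and $v_i$ vectors with $\lambda_i(v_i)=2$. Put $\omega_i=e^{\lambda_i(u)}$. If the fields $R_i[u]=v_i\int\omega_i$ generate an algebra of finite dimension over functions, then $a_{ij}=\lambda_j(v_i)$ is a Cartan matrix of finite type.
\end{lemma}
\begin{proof}
Let $\mathfrak g$ be the contragredient Lie algebra of $(a_{ij})$, with generators $\mathsf e_i,\mathsf f_i,\mathsf h_i$ \cite[Chapter 1]{Kac}. Let $B$ be a commutator of length $k$ in the $\mathsf e_i$, and $B(R)$ the same commutator in the $R_i$. We have $[R_i,D_x]=\omega_i\partial_{v_i}$, $[\partial_{v_i},R_j]=a_{ij}R_j$ and $R_i(\omega_j)=0$. Hence $[B(R),D_x]=\sum_i\omega_i\,[B,\mathsf f_i](R)$. The derivative of $X[u]$ with respect to the base point is $-[X,D_x][u]$, so repeated integration gives
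\[
B(R)[u]=\sum b_{i_1\dots i_k}v_{i_k}\int_{0<x_1<\dots<x_k<x}\omega_{i_1}(x_1)\cdots\omega_{i_k}(x_k)\,dx_1\cdots dx_k,
\]
where $[\dots[B,\mathsf f_{i_1}],\dots,\mathsf f_{i_k}]=b_{i_1\dots i_k}\mathsf h_{i_k}$.

This function vanishes to order $k$, so for large $k$ it is zero. By approximation it is then zero for step functions $u(x)$ with $k$ steps. The coefficient of the product of the step lengths and the independence of the exponentials give $b_{i_1\dots i_k}=0$. Thus $B=0$ by \cite[Lemma 1.5]{Kac}, and $\dim\mathfrak g<\infty$. For $i\ne j$ we have
\[
[\mathsf f_i,(\ad\mathsf e_i)^k\mathsf e_j]=-k(k-1+a_{ij})(\ad\mathsf e_i)^{k-1}\mathsf e_j.
\]
So $-a_{ij}$ is a nonnegative integer, and $a_{ij}=0$ forces $[\mathsf e_i,\mathsf e_j]=0$ and $a_{ji}=0$. It remains to apply \cite[Proposition 4.9]{Kac}.
\end{proof}

\subsection{Dependence on the first derivatives}

By Lemma \ref{l1} with $l=0$, the functions $1$ and $D_x^kq$, $k\ge0$, span a finite--dimensional space $M$ of functions of $q$. Here $\Xi=f\partial_q$, so by Lemma \ref{l2} the space $M$ depends only on $u$. Lemma \ref{l3} gives a function $s(u,q)$ with $D_xs=\beta s+\delta$, where $\beta,\delta$ depend on $u_\pm,u,p$. We claim that $s$ can be chosen so that one of the following holds:
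\begin{align}
&q=\sum_{k=0}^da_k(u)s^k,&&D_xs=\beta s+\delta;\label{fa}\\
&q=\sum_\lambda e^{\lambda s}a_\lambda(u,s),&&D_xs=\delta.\label{fb}
\end{align}
In \eqref{fb} the $a_\lambda$ are polynomials in $s$, and the exponents $\lambda$ are constants, not all zero.

Indeed, the nonzero field $f_{u_+}\partial_q$ preserves $M$. If a second independent field does so, we have \eqref{fa}. Otherwise choose $s(u,q)$ so that these fields are the multiples of $\partial_s$. Then $M$ consists of quasi--polynomials in $s$. The field $[\partial_s,D_x]$ preserves $M$, so again $D_xs=\beta s+\delta$. If all exponents vanish we have \eqref{fa}. If not, invariance gives $D_x\lambda+\beta\lambda=0$ for every exponent, and multiplying $s$ by a nonzero one yields \eqref{fb}.

The initial value $s_0=s(0)$ at the site $j$ enters $V$ only through $V[u_j]$. Hence the coefficients of nonconstant functions of $s_0$ in $V$ belong to $\cL$ and act on this site alone. Take the coefficient of $s_0^d$ in case \eqref{fa}. In case \eqref{fb} take that of $e^{\lambda s_0}s_0^l$, with $\lambda\neq0$ and $l$ maximal. After normalization we get a field $Z_j\in\cL$ with
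\[
Z_j[u_j]=\exp\int\mu,\qquad \mu=d\beta+D_x\log a(u)\quad\mbox{or}\quad\mu=\lambda\delta+D_x\log a(u),
\]
where $a(u)$ is the corresponding leading coefficient. Let $w(u_+,u,u_-,p)$ solve $w_u+\mu w_p=0$, $w_p\ne0$. Then $Z_j[w]=0$, so a leaf of $Z_j$ consists of the solutions of an ODE
\begin{equation}\label{ode}
u_x=P(u;u_+,u_-,w),\qquad P_u=\mu,
\end{equation}
with external variables $w$ and $u_i$, $i\neq j$.

We call the coupling \emph{strong} if $\mu$ depends on $u_+$ or $u_-$. This always holds in case \eqref{fb}. Otherwise the coupling is \emph{weak}.

\subsection{Strong coupling}

Suppose that the coupling is strong in one direction. After $x\leftrightarrow y$ and $n\to-n$, if needed, we have $\mu_{u_-}\neq0$.

\paragraph{Equation \eqref{ode} is a Riccati equation.}
By Lemma \ref{l1}, $Z_{j+1}[u_+]=\exp\int\mu^+$ has finite rank on the leaves of $Z_j$. The corresponding space $M$ of functions of $u$ contains $1$ and $\mu^+$. By Lemma \ref{l2} it depends only on $u_+$, and it is invariant under $p_+\partial_{u_+}+P\partial_u+\mu^+$.

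Fix $u_+$ and vary $u_-,w$. The differences of the fields $P\partial_u$ preserve $M$. They are not all proportional: if all $P$ lay on a line $P_0+\mathbb CP_1$, then $\mu=P_0'+P_1'(p-P_0)/P_1$ would not depend on $u_-$. By Lemma \ref{l3} there is a coordinate $t(u,u_+)$ in which these differences span $\langle\partial_t,t\partial_t\rangle$ and
\begin{equation}\label{ric}
M=\mathcal P_k,\quad k\geq1,\qquad D_xt=\chi_2t^2+\chi_1t+\chi_0,\qquad\mu^+=-k\chi_2t+\mu_0,\qquad\chi_2\neq0.
\end{equation}
The coefficient of $p_+$ in $D_xt$ is $t_{u_+}$. So $t$ solves a Riccati equation in $u_+$ and is a M\"obius function of $t(u,u_+^0)$. The latter is an affine function of $\mu^+$ with the other arguments frozen, and we take it as the new unknown at every site. Then $P$ is quadratic in $u$.

Let $z(u_+)$ be the pole of $t$. If it is finite, take $t=1/(u-z)$. The differences of the $P$ span the quadratic polynomials vanishing at $z$, so $P(z)=\zeta(u_+)$ and $\chi_2=z'p_+-\zeta$. As $\chi_2\ne0$, the $P$ span all quadratic polynomials. Lemmas \ref{l2} and \ref{l3} now give:
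\begin{equation}\label{star}
\mbox{a finite--dimensional $D_x$--invariant space of functions of $u$ consists of constants.}
\end{equation}

It follows that $\mu_{u_+}\neq0$ as well. Otherwise we are in case \eqref{fa}, and $\beta^-$ is constant on the leaves of $Z_j$. The coefficient of $s_0^{d-1}$ in $V[u_-]$ then shows that $\int\delta^-e^{-\int\beta^-}$, and hence $\delta^-$, has finite rank. By \eqref{star} we get $\delta_{u_+}=0$, which contradicts \eqref{nondeg}.

So the argument applies to the other neighbour too, in the same coordinate $u$. Marking its data by hats, we have $P(z(u_+))=\zeta(u_+)$, $P(\hat z(u_-))=\hat\zeta(u_-)$ and
\begin{equation}\label{dag}
\mu_{u_-}=k\frac{z'(u)p-\zeta(u)}{(u_--z(u))^2},\qquad
\mu_{u_+}=\hat k\frac{\hat z'(u)p-\hat\zeta(u)}{(u_+-\hat z(u))^2}.
\end{equation}
If $z\equiv\infty$, then $\zeta(u_+)$ denotes the coefficient of $u^2$ in $P$, and the first formula reads $\mu_{u_-}=-k\zeta(u)$; likewise for $\hat z$. In all cases $\mu_{u_+u_-}=0$.

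\paragraph{Searching for $\mu$.} There are three cases.

\emph{Case 1: $z$ or $\hat z$ is nonconstant.} Quadratic interpolation gives
\[
\mu=\frac{p-\zeta(u_+)}{u-z(u_+)}+\frac{p-\hat\zeta(u_-)}{u-\hat z(u_-)}-\frac{\zeta(u_+)-\hat\zeta(u_-)}{z(u_+)-\hat z(u_-)}.
\]
Computing $\mu_{pu_-}$ in two ways we find
\[
\frac{\hat z'(u_-)}{(u-\hat z(u_-))^2}=\frac{kz'(u)}{(u_--z(u))^2}.
\]
So both functions are nonconstant. Applying $-\frac12\partial_u\partial_{u_-}\log$ gives the same identity without $k$, whence $k=1$. Integration in $u$ shows that $z$ is a M\"obius map and $\hat z=z^{-1}$.

Write $\zeta=\xi\circ z$ and $\hat\zeta=\hat\xi\circ\hat z$. The condition $\mu_{u_+u_-}=0$ means $\xi(a)-\hat\xi(b)=(a-b)(A(a)+B(b))$. Applying $\partial_a\partial_b$ gives $A'(a)=B'(b)$, so $\xi=\hat\xi\in\mathcal P_2$. Thus
\[
\mu=\xi'(u)+\alpha\,(p-\xi(u)).
\]
Comparison with \eqref{dag} gives $\xi(z(u))=z'(u)\xi(u)$, that is, $z$ preserves $\xi\partial_u$.

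\emph{Case 2: $z$ and $\hat z$ are different constants.} Take $z=\infty$, $\hat z=0$. Then $\mu=p/u+\zeta(u_+)u-\hat\zeta(u_-)/u$, and \eqref{dag} reads $\hat\zeta'(u_-)=ku\zeta(u)$, $u_+^2\zeta'(u_+)=-\hat k\hat\zeta(u)/u$. Hence $\zeta=C/u$, $\hat\zeta=Cu/\hat k$ and $k\hat k=1$. After the substitution $u\to e^{-u}$ we have $\mu=C(e^{u_+-u}-e^{u-u_-})$.

\emph{Case 3: $z$ and $\hat z$ are equal constants.} Take $z=\hat z=\infty$. Then $\zeta=\hat\zeta$ is a nonzero constant and $\mu_u+\mu\mu_p=P_{uu}=2\zeta$. Differentiating in $u_-$ gives $\mu_p=0$, so $\mu=\zeta(2u-ku_--\hat ku_+)+C$. For the moment remove $C$ by adding constants to the $u_j$, and put $u_j=\varphi_{j,x}$. Up to factors, the $Z_j$ become the fields of Lemma \ref{l4} in the variables $\varphi$, with $v_j=\be_j/\zeta$. For three consecutive sites the lemma gives $k=\hat k=1$.

\paragraph{The function $f$ is affine in $q$.}
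We first reduce \eqref{fa} to \eqref{fb}. Let $s=s_{j+1}$, and let $M$ be the span of the $D_x^kq_{j+1}$ as functions of $u,s$ on a leaf of $Z_j$. By Lemmas \ref{l1} and \ref{l2} it is finite--dimensional and depends only on $u_+$. Differentiating the invariance condition in $u_{++}$ shows that $(\beta^+_{u_{++}}s+\delta^+_{u_{++}})\partial_s$ preserves $M$. Here $\beta^+_{u_{++}}$ is nonzero and does not depend on $u$. Freezing $u_{++}$ and $p_+$, we get a function $\tilde s=s-s_*(u,u_+)$ such that $\tilde s\partial_s$ preserves $M$. Thus $M=\bigoplus\tilde s^iM_i$, where the $M_i$ are spaces of functions of $u$.

Write $D_x\tilde s=\beta^+\tilde s+\tilde\delta$. Invariance gives $\tilde\delta M_i\subset M_{i-1}$ for $i\geq1$, so $\tilde\delta^dM_d\subset M_0$. The space $M_d$ contains $1$ and $\mu^+$, while $M_0\subset\mathbb C$ by \eqref{star}. Hence
\[
\tilde\delta=\delta^++\beta^+s_*-s_{*,u}P-s_{*,u_+}p_+=0.
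\]
Only $P$ depends on $w$ here, so $s_{*,u}=0$. The variable $\log(s-s_*(u_+))$ now gives \eqref{fb}.

In case \eqref{fb} put $\Theta=\int\delta^+$. Since $V[u_+]$ has finite rank on the leaves of $Z_j$, so has every $e^{\lambda\Theta}$. If $a_\lambda$ depends on $s$, so has $\Theta e^{\lambda\Theta}$. Let $\lambda_0$ be the exponent used to define $Z_j$. Because $k=1$ in \eqref{ric}, the function $e^{\lambda_0\Theta}$ has rank two:
\[
e^{\lambda_0\Theta}=A(x)B(\tau)\,(X(x)+T(\tau)),\qquad X,T\ \mbox{nonconstant}.
\]
A function of $X+T$ has finite rank only if it is a quasi--polynomial. Hence $\lambda/\lambda_0$ is a nonnegative integer, and no $a_\lambda$ depends on $s$. Any nonzero exponent may serve as $\lambda_0$, so there is only one. Thus $q=a(u)e^{\lambda_0s}+\eta(u)$, that is,
\begin{equation}\label{aff}
f=\mu\,(q-\eta(u))+\eta'(u)p.
\end{equation}

\paragraph{Searching for $\eta$.}
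Now $f$ is affine in $p$, and $\bar\mu=f_p$.

In Case 1, $\bar\mu=\eta'+\alpha(q-\eta)$ is a M\"obius function of $u_-$ with the pole $z(u)$. So Case 1 holds in the $y$--direction, with the same coordinate and the same $z$. Therefore $\eta\in\mathcal P_2$, the map $z$ preserves $\eta\partial_u$, and $f=\bar\mu(p-\xi_1)+\xi_1'q$ for some $\xi_1(u)$. Comparison with \eqref{aff} gives $\xi_1=\xi$ and $\xi'\eta=\xi\eta'$. This is \eqref{L6}.

In Cases 2 and 3 put $s=q-\eta(u)$, so that $D_xs=\mu s$. The leaves of $\bar Z_j$ are given by $u_y=\eta(u)+s$. By Lemmas \ref{l1} and \ref{l2}, $\mu^+$ and $\mu^-$ lie in a finite--dimensional space of functions of $u$ invariant under $\partial_u$ and $\eta\partial_u$. If $\eta'\neq0$, then by Lemma \ref{l3} this space consists of polynomials in $u$ or in some $e^{\nu u}$.

In Case 2 this is impossible, since the space contains $e^u$ and $e^{-u}$. In Case 3 it forces $\eta=\eta_1u$ after a shift of $u$. Subtracting multiples of the $Z_i$ from $V$, we obtain a field $H$ with $H[u_i]=\eta_1u_i$ at the interior sites. Then $((\ad H)^lZ_j)[u_j]$ is $e^{\int\mu}$ times a polynomial of degree $l$ in $\int\Delta u_j$. These functions are linearly independent, a contradiction. So $\eta$ is constant, and we obtain \eqref{L5} and \eqref{L4} with $x$ and $y$ exchanged.

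\subsection{Weak coupling}

From now on the coupling is weak in both directions. Then $q=Q(u,s)$ and $p=P(u,r)$ are polynomials in $s$ and $r$ of degrees $d$ and $\bar d$. Also $D_xs=\beta s+\delta$ and $D_yr=\bar\beta r+\bar\delta$, where $\beta,\bar\beta$ do not depend on $u_\pm$. We have
\begin{equation}\label{two}
f=P_rD_yr+P_uQ=Q_sD_xs+Q_uP.
\end{equation}
So $D_yr$ is a polynomial in $s$ of degree at most $d$, and its coefficient of $s^d$ does not depend on $u_\pm$. A change $r\to A(u)r+B(u)$ removes this coefficient. Likewise we make $\deg_rD_xs<\bar d$. We choose the coordinate $u$ so that $P$ is monic. The coefficient of $r^{\bar d}s^d$ in \eqref{two} then shows that $Q$ can be taken monic too. The coefficients of $s^d$ and $r^{\bar d}$ give $\beta=P_u/d$ and $\bar\beta=Q_u/\bar d$. Now $Z_j[r]=0$, and \eqref{ode} is $u_x=P(u,r)$.

Denote the coefficient of $s^{d-1}$ in $D_yr$ by $d\,(c(u_+,u,u_-)+\kappa(u)r)$. Here $\kappa$ is proportional to the coefficient of $s^{d-1}$ in $Q_u$. By \eqref{two},
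\begin{equation}\label{cc}
c_{u_\pm}=\bar c_{u_\pm}=f_{u_\pm}/(P_rQ_s)\neq0.
\end{equation}
For $d\ge2$ the coefficient of $s_0^{d-1}$ in $V/d$ is a field $Y_j\in\cL$ acting on the site $j$ alone. For $d=1$ we put $Y_j=V$. In both cases
\begin{equation}\label{Y}
Y_j[r]=(c+\kappa r)\exp\Big(\vartheta\int P_u\Big),\qquad\vartheta=1-1/d.
\end{equation}

Apply Lemmas \ref{l1} and \ref{l2} to $Y_{j\pm1}[r_{j\pm1}]$ on the leaves of $Z_j$. As functions of $u$, both $c^\pm$ lie in a fixed finite--dimensional space invariant under all the fields $P(u,r)\partial_u$. The span of these fields contains $\partial_u$. By Lemma \ref{l3} there are two possibilities.
\begin{itemize}
\item[(i)] $P=P(r)$, and $c$ is a quasi--polynomial in $u_+,u,u_-$.
\item[(ii)] For $t=u$ or $t=e^{\nu u}$ we have $t_x=\phi(r)t+\psi(r)$, with linearly independent polynomials $\phi,\psi$. The functions $t'(u)^{-\vartheta}c$ and $t'(u)^{-\vartheta}\kappa$ are polynomials in $t_+,t,t_-$.
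\end{itemize}
The claims about the middle argument follow from the same lemmas applied to $Y_j[r]$. In case (ii) we use $\exp\int P_u=t'(u(0))\,t'(u(x))^{-1}\exp\int\phi(r)$.

In case (ii), $\kappa$ is constant and vanishes unless $t=u$. Indeed, if $\kappa\neq0$ then (ii) also holds in the $y$--direction, with a coordinate $\bar t$. Then $\kappa$ is constant if $\bar t=u$, and is proportional to $1/\bar t$ otherwise. By \eqref{cc}, $c$ is a nonconstant polynomial both in $t_+$ and in $\bar t_+$. So either $t=\bar t=u$, or both are exponentials and $\bar t$ is a positive power of $t$. In the second case $t'^{-\vartheta}\kappa$ would be a negative power of $t$, which is excluded.

\paragraph{Root fields.} We call a local field $A\in\cL$ a \emph{root field} if
\[
A[r_i]=v_i\exp\int\chi,\qquad\chi=\sum_k\lambda_k\sigma(r_k),
\]
where $v\neq0$ and $\lambda\ne0$ are constant and $\sigma$ is a nonconstant polynomial. We write $\lambda(v)=\sum\lambda_kv_k$. Subtracting multiples of the $Z_i$, we may assume that $A$ acts only on the sites where $v_i\ne0$. Let $j$ be the largest such site.

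Choose a linear form $\rho$ in the $r_i$ with $\rho(v)=1$, and put
\[
r_i=\tilde r_i+\rho v_i,\qquad\rho_x=\Pi(\rho,\tilde r)+w,\qquad\Pi_\rho=\chi.
\]
The fields $A$ and $Z_i$ ($v_i\ne0$) are tangent to leaves on which $\tilde r$, $w$ and the remaining $u_i$ are constant. By Lemma \ref{l1} and \eqref{Y}, \emph{the function $c^+$ has finite rank on these leaves}. We need two facts.
\begin{itemize}
\item[(R1)] If $\exp(\nu\int\sigma(r_j))$ has finite rank and $\nu\neq0$, then $\deg\sigma=1$ and $\nu v_j=-k\lambda(v)/2$ for an integer $k\ge1$.
\item[(R2)] If $\deg_\rho\Pi\ge2$, then no nonconstant polynomial in $\rho$ has finite rank.
\end{itemize}
For (R1), the associated space $M$ consists of polynomials in $\rho$. By Lemma \ref{l2} it is fixed, so it is invariant under $\partial_\rho$ and $\Pi\partial_\rho+\nu\sigma(r_j)$. Thus $M=\mathcal P_k$, and Lemma \ref{l3}(b) applies. For (R2), $D_x$ raises the degree in $\rho$.

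\paragraph{In case (ii), $\phi$ is constant.}
Suppose not. After normalization, commutation with $Z_i$ acts on \eqref{Y} as $e^{\int\phi(r_i)}\partial/\partial t_i$. Commuting for as long as the result is nonzero, we obtain a root field with $\sigma=\phi$ and all $\lambda_k\ge0$.

Let $l\ge1$ be the degree of $c^+$ in $t=t_j$. Differentiating $l$ times along $Z_j$ shows that $\exp(l\int\phi(r_j))$ has finite rank. By (R1), $\deg\phi=1$ and $v_j/\lambda(v)<0$.

Take $\rho=\lambda(r)/\lambda(v)$. Then $\Pi$ is a quadratic polynomial in $\rho$ alone. The form $\tilde r_j$ contains $r_j$ with the coefficient $1-\lambda_jv_j/\lambda(v)\ge1$. So $w,\tilde r_j,u_+,u_{++}$ are independent external variables. By Lemma \ref{l2}, the $D_x^kc^+$ span a fixed space $M$ of polynomials in $\rho,t$, invariant for all $w,\tilde r_j$ under
\[
\Xi=(\Pi+w)\partial_\rho+(\phi(r_j)t+\psi(r_j))\partial_t.
\]
If $\deg\psi\ge2$, some $\tilde r_j$--derivative of $\Xi$ is a nonzero constant multiple of $\partial_t$. Otherwise a shift of $t$ makes $\psi$ a nonzero constant; then $\partial\Xi/\partial\tilde r_j=\phi'\,t\partial_t$ and $[t\partial_t,\Xi]=-\psi\partial_t$. In both cases $\partial_t$ preserves $M$. Hence $M$ contains $\partial_t^lD_xc^+$, which is a nonconstant polynomial in $\rho$ and is free of $t$. This contradicts (R2).

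For $t=e^{\nu u}$ we would have $\deg\phi=\bar d$. So $t=u$, and applying the result in both directions we get
\begin{equation}\label{PQ}
P=P_0(r)+bu,\qquad Q=Q_0(s)+au
\end{equation}
with constants $a,b$. Hence $\kappa$ is constant, and $\kappa=0$ if $d\ge2$. The function $c$ is a quasi--polynomial, and it is a polynomial if $b\neq0$.

\subsection{The exponential case}

Suppose that $c$ is not a polynomial. Then $b=0$ and $Z_i=\partial/\partial u_i$. Let $e^{\lambda(u)}$, $\lambda\ne0$, be an exponential occurring in $c$. A suitable polynomial in the $\ad Z_i$ turns \eqref{Y} into a root field $A[r_i]=v_ie^{\lambda(u)}$, with $\sigma=P$.

If $c$ were polynomial in both $u_+$ and $u_-$, then $\lambda$ and $v$ would be supported at the same single site $j$. Since $c^+$ has finite rank, so would $u_j$ and $P(r_j)$, contrary to (R2). So, after $n\to-n$ if needed, $c^+$ contains some $e^{\nu u_j}$ with $\nu\neq0$. This exponential has finite rank, and (R1) gives $\bar d=1$ and $\lambda(v)\ne0$ for every such root field.

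By \eqref{cc}, $\bar c$ is not a polynomial either, so $a=0$ and $d=1$. Thus $f=c(u_+,u,u_-)$. Write $c_i$ for this function at the site $i$.

\paragraph{There are no polynomial factors.}
Normalize $\lambda(v)=2$ and put $\varphi=\lambda(u)$, $G=\sum\lambda_ic_i$. The field $A[u]=v\int e^\varphi$ has the flow
\[
u\to u-v\log\omega,\qquad\omega=1-\tau X(x),\qquad X=\int e^\varphi.
\]
Its invariants include $p_i-v_i\varphi_x/2$ and $\varphi_{xx}-\varphi_x^2/2$. By Lemma \ref{l1} with $B=V$, the functions
\begin{equation}\label{inv}
c_i-v_iG/2,\qquad e^\varphi D_x(e^{-\varphi}G)
\end{equation}
have finite rank along the flow. They are finite sums of terms $g(x)\omega^\nu\log^l\omega$. A function of finite rank is a linear combination of its values at finitely many fixed $x$, so it cannot have a moving singularity at $\tau=1/X(x)$. Hence the functions \eqref{inv} are polynomials in $\tau$.

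Integrating from $x=0$, we see that $\omega^2G$ is a polynomial in $\tau$, and so are all $\omega^2c_i$. No logarithms occur, which means that the polynomial factors in the $c_i$ are constant along $v$. The same holds for all shifts of $v$. A finitely supported covector annihilating all shifts of $v$ is zero, because Laurent polynomials have no zero divisors. Therefore
\[
c_i=C+\sum_{\lambda\ne0}v_{\lambda,i}\,e^{\lambda(u)}
\]
with constant vectors $v_\lambda$.

\paragraph{Searching for the exponents.}
Lemma \ref{l4} applies to any finite set of exponents. A Cartan matrix of finite type is nondegenerate, so the exponents are linearly independent. Each is supported on at most three consecutive sites. Two different orbits of the shift would thus give at least six exponents on five sites, so there is only one orbit $\lambda^{(k)},v^{(k)}$.

If $v_i\ne0$, then $\lambda$ is supported in $[i-1,i+1]$. So the matrix $\lambda^{(k)}(v^{(l)})$ is tridiagonal and Toeplitz. Its symbol is $\lambda(\theta)v(1/\theta)$, where $\lambda(\theta)=\sum\lambda_i\theta^i$ and $v(\theta)=\sum v_i\theta^i$. By \eqref{nondeg} the symbol is not constant, so by Lemma \ref{l4} it is proportional to $(\theta-1)^2/\theta$. Up to a shift and a factor, $\lambda(\theta)$ is therefore $(\theta-1)^2$, $1$ or $\theta-1$. This gives \eqref{L1}, \eqref{L2} with an added constant $C$, and \eqref{L3}.

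In the second case the exponential terms contribute polynomials in $\tau$ to the second function in \eqref{inv}. The constant contributes a nonzero multiple of $C\varphi_x$, which has a moving pole. So $C=0$.

\subsection{The polynomial case}

It remains to exclude the case where $c$ and $\bar c$ are both polynomials. Put $J=e^{bx}\circ\int\circ\,e^{-bx}$.

\paragraph{We have $d=\bar d=1$.}
Let $d\geq2$. Consider only the sites $j$ and $j+1$, treating all other $u_i(x)$ as given functions. For $i=j,j+1$ and a given function $g(x)$, let $T_i(g)$ be the field on the site $i$ with $T_i(g)[r_i]=g$ and $T_i(g)(u_i)=0$. Along its flow $r_i\to r_i+\tau g$. By \eqref{PQ}, $u_i$ is then a polynomial in $\tau$ with leading term $\tau^{\bar d}J(g^{\bar d})$.

Let $l\geq1$ be the degree of $c$ in $u_+$, and suppose $T_{j+1}(g)\in\cL$, $g\neq0$. Apply $(\ad T_{j+1}(g))^{l\bar d}$ to $Y_j$, and then the highest power of $\ad Z_j$ with a nonzero result. This gives
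\[
T_j\big(g_0\,(Jg^{\bar d})^l\big)\in\cL,\qquad g_0\neq0.
\]
The same works with the two sites exchanged. A first field $T_j(g)\in\cL$ is obtained by using $Z_{j+1}$ in place of $T_{j+1}(g)$. The order of vanishing at $x=0$ grows at each step, which is impossible. So $d=1$, and likewise $\bar d=1$.

\paragraph{A limit algebra.}
Now $f=ap+bq-abu+c$, and $l=\deg c\ge2$ because the lattice is nonlinear. Let $Y$ be $V$ minus suitable multiples of the $Z_i$. After the scaling $x\to\epsilon x$ we have, in vector notation at the interior sites,
\[
Z_i[u]=e^{\epsilon bx}\be_i,\qquad Y[u]=au+\epsilon e^{\epsilon bx}\int e^{-\epsilon bx}c(u).
\]
Consider the local fields generated by these, with coefficients in $\mathbb C[\epsilon,\epsilon^{-1}]$. Their limits as $\epsilon\to0$ form a Lie algebra $\cL_0$. Its values at any curve span a space of dimension at most $N$.

Put $R[u]=\int c(u)$. Call a field $T$ a \emph{translation} if $T[u]$ does not depend on $u$, and identify it with $T[u]$. For translations $T_\epsilon\to T_0$ we have $\epsilon^{-1}([T_\epsilon,Y]-aT_\epsilon)\to[T_0,R]$. In particular $\cL_0$ contains $\be_i$ and $[\be_i,R]$.

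\paragraph{The leading part of $c$.}
Let $c^*$ be the homogeneous part of $c$ of degree $l$. Let $\gamma$ be a finitely supported constant vector, and $S$ the Jacobi matrix of $(c_i^*)$ at $\gamma$. The field $(\ad\gamma)^{l-1}R$ equals $(l-1)!\int Su$ plus a translation. Its repeated commutators with $\be_i$ are nonzero multiples of $x^kS^k\be_i$. So $S$ is nilpotent.

Let $\gamma$ consist of $k$ copies of a generic triple of numbers. The nonzero rows of $S$ lie in a tridiagonal block of size $3k+2$, whose characteristic polynomial must be $\Lambda_k=\theta^{3k+2}$. By the three--term recursion for tridiagonal determinants, $\Lambda_k$ is a fixed linear function of $\mathcal T^{k-1}$. Here $\mathcal T(\theta)$ is the $2\times2$ transfer matrix over one period. It is polynomial in $\theta$, and $\det\mathcal T$ is the product of $c^*_{u_+}c^*_{u_-}$ over the three sites of a period. The Cayley--Hamilton theorem gives
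\[
\Lambda_3-(\operatorname{tr}\mathcal T)\Lambda_2+(\det\mathcal T)\Lambda_1=0.
\]
Dividing by $\theta^5$ and setting $\theta=0$, we find $\det\mathcal T=0$. So, after $n\to-n$ if needed, $c^*_{u_-}=0$. Then $S$ is triangular and $c_u^*=0$. Thus $c^*$ is a multiple of $u_+^l$.

\paragraph{The contradiction.}
The commutator $(\ad\be_i)^{l-1}[x^k\be_i,R]$ is a nonzero multiple of $x^{k+1}\be_{i-1}$. So $x\be_i$ and $x^2\be_i$ lie in $\cL_0$ and are limits of translations. Subtracting such a translation from $(\ad\be_j)^{l-1}R$, we obtain the field $L[u]=\be_{j-1}\int u_j$ in $\cL_0$. It is the limit of fields $L_\epsilon$, each the sum of a field linear in $u$ and a translation $\epsilon T_\epsilon$, where $T_0$ is $x^2$ times a constant vector. Since $\epsilon^{-1}[Y,L_\epsilon]\to[R,L]-aT_0$, we also have $[R,L]\in\cL_0$.

By \eqref{cc} there is a constant curve $\gamma$ at which the Jacobi matrix $K$ of $(c_i)$ has $K_{j,j-1}\neq0$. The fields $\tilde R=R-xc(\gamma)$ and $\tilde L=L-x\gamma_j\be_{j-1}$ vanish at $\gamma$. Both $\tilde L$ and $H=[\tilde R,\tilde L]$ lie in $\cL_0$. The linearizations of $\tilde R$ and $\tilde L$ at $\gamma$ are $K\int$ and $E\int$, where $E$ is the matrix unit with indices $(j-1,j)$. We have
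\[
[[K,E],E]=-2K_{j,j-1}E.
\]
Hence the value of $[\be_j,(\ad H)^k\tilde L]$ at $\gamma$ is a nonzero multiple of $x^{2k+1}\be_{j-1}$ for every $k$. This contradicts the bound $N$. So the polynomial case does not occur, and the proof of the Theorem is complete.

\end{document}
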